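# Hidden Algebra of Relativistic and Non-Relativistic Integrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-body relativistic trigonometric systems $A_2$, $BC_2$, $G_2$, with all their integrals and for all couplings, are shown to be polynomials in the generators of a single algebra of $q$-difference operators, a deformation of $g^{(2)}$. The construction works for every root system. In the non-relativistic limit all invariant weighted flags are classified: the highest-root flags are minimal, and the systems of rank $r$ share a characteristic vector exactly when $r\ne4,6,7,8$. For the non-relativistic three-body Hamiltonians, the infinite-dimensional algebra $g^{(2)}$ can be replaced by $sl(4)$, and they remain of second degree.

---

Turbiner [1] showed that the rational and trigonometric $A_2$, $BC_2$, $G_2$ Hamiltonians are second degree polynomials in the generators of one infinite-dimensional algebra $g^{(2)}$, introduced in [2]. This was later extended to the elliptic $A_2$ and $G_2$ models [3], and invariant flags were computed for the exceptional trigonometric models [4]. For relativistic systems, quantum-algebraic forms are known in one variable [5] and for type $A$ [6]. To our knowledge, no algebra common to different root systems has been found.

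This Letter goes beyond these results in three ways.

- The common hidden algebra is extended to relativistic systems, to all integrals and to all ranks (Sections 1–3).
- The ranks in which the coincidence of [1] occurs are determined (Section 4).
- The hidden algebra of the Hamiltonians of [1] and [3] is made finite-dimensional (Section 5).

Throughout, $0<q<1$. On polynomials in $z_1,\dots,z_r$ we use the operators
$$K_i^s:\ z_i\mapsto q^sz_i\quad(s\in\mathbb Q),\qquad a_i=z_i^{-1}(1-K_i).$$
Thus $a_i/(1-q)$ is the Jackson derivative.

**1.** *$A_2$ relativistic system.*

After the gauge rotation with the ground state, the three-body trigonometric Ruijsenaars Hamiltonian [7] is
$$H(t)=\sum_{i=1}^3\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,T_i ,\qquad T_i:\ x_i\mapsto qx_i , \tag{1}$$
where $t$ is the coupling constant. A shift $T_i$ is not a dilation of the symmetric coordinates, so we change the basis instead of the variables. Identify the eigenfunctions of $H(0)$, the $q$-Whittaker polynomials $\Phi_\ell$ with $\ell_1\ge\ell_2\ge\ell_3$, with the monomials
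$$z_1^{\ell_1-\ell_2}z_2^{\ell_2-\ell_3}z_3^{\ell_3}.$$
The eigenvalue formula and the Pieri rules [8, VI (4.15), (6.24)] give $H(0)=K_3$ and, for the elementary symmetric functions,
$$e_1=z_1+z_2a_1+z_3a_2,\qquad e_2=z_2+z_1z_3a_2+z_3a_1,\qquad e_3=z_3 .$$

Put $B_k=\sum_ix_i^k\prod_{j\ne i}(x_i-x_j)^{-1}T_i$. Then
$$H(t)=(t^2+t)B_2-te_1B_1+e_3B_{-1},$$
$$B_2=e_1B_1-e_2B_0+e_3B_{-1},\qquad [B_k,e_1]=(q-1)B_{k+1}.$$
These relations give in turn
$$B_{-1}=z_3^{-1}K_3,\qquad B_0=a_2K_3,\qquad B_1=(z_3a_2^2-a_1K_2)K_3 .$$
Substitute, remove the centre-of-mass factor $q^{(\ell_1+\ell_2+\ell_3)/3}$, and set $z_3=1$. The result is the *algebraic form* of (1):
$$h=\Big[1+tK_2+t^2K_1K_2-t\,(z_1a_2^2+a_1a_2)-t^2\big(z_2a_1^2+(1+q^{-1})a_1a_2\big)K_2+t^2a_2^3\Big](K_1K_2^2)^{-1/3}. \tag{2}$$

Let $g_q^{(2)}$ be the algebra generated by
$$\begin{aligned}
&L^1=a_1, &&L^2=K_1^{1/6}, &&L^3=K_2^{1/6}, &&L^4=z_1(q^n-K_1K_2^2),\\
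&L^5=a_2, &&L^6=z_1a_2, &&L^7=z_1^2a_2, &&L^8=z_2a_1^2,
\end{aligned} \tag{3}$$
and the inverses of $L^2,L^3$. Replace $L^2,L^3$ by $1-L^2,1-L^3$ and divide by the appropriate powers of $1-q$. In the limit $q\to1$ one obtains the eight generators of $g^{(2)}$, up to normalization and additive constants. For an integer $n\ge0$ the operators (3) preserve
$$W_n=\langle z_1^{n_1}z_2^{n_2}\mid n_1+2n_2\le n\rangle ,$$
and all except $L^4$ preserve the whole flag $W_0\subset W_1\subset\cdots$.

The bracket in (2) equals
$$1+tK_2+t^2K_1K_2-t\,(L^6+L^1)L^5-t^2\big(L^8+(1+q^{-1})L^1L^5\big)K_2+t^2(L^5)^3 .$$
So $h$ belongs to $g_q^{(2)}$. Unlike in [1], no restriction to even states is needed.

**2.** *Relativistic system of an arbitrary root system.*

Let $R$ be a reduced irreducible root system of rank $r$. Denote by $W$ its Weyl group, by $\alpha_i$ and $\omega_i$ the simple roots and fundamental weights, and by $P\supset P_+$ the weights and dominant weights. Write $\lambda=\sum\lambda_i\omega_i$, and $\mu\le\lambda$ if $\lambda-\mu\in Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. The states form the ring $A=\mathbb R[P]^W$, with the basis of orbit sums $m_\lambda$. The subspaces $A_{\le\lambda}$ and $A_{<\lambda}$ are spanned by the corresponding $m_\mu$. Complex couplings are handled by extending scalars.

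There are two relativistic versions of each model: $u_\alpha=1$ and $u_\alpha=|\alpha|^2/|\alpha_{\rm short}|^2$. Put $q_\alpha=q^{u_\alpha}$ and
$$M=\{\sigma\mid(\sigma,\alpha)\in u_\alpha\mathbb Z\ \text{ for all }\alpha\in R\},\qquad M_0=\sum_i\mathbb Z\,u_{\alpha_i}\alpha_i^\vee,\qquad T_\sigma e^\lambda=q^{(\sigma,\lambda)}e^\lambda .$$
For minuscule or quasi-minuscule $\sigma\in M$, the gauge-rotated Hamiltonian is the Macdonald operator
$$H=\sum_{\tau\in W\sigma}\ \prod_{\alpha\in R}\ \prod_{0\le k<(\tau,\alpha)/u_\alpha}\frac{1-t_\alpha q_\alpha^ke^\alpha}{1-q_\alpha^ke^\alpha}\,(T_\tau-1). \tag{4}$$
The five-coupling $BC_r$ system of Koornwinder and van Diejen acts on the space $A$ for $R=C_r$, $u_\alpha=1$.

The affine roots are $\hat\alpha=\alpha+ku_\alpha\delta$, with $k\in\mathbb Z$ and $e^\delta=q$. The simple ones are $\alpha_0,\dots,\alpha_r$. The reflections act by $s_{\hat\alpha}e^\lambda=e^{\lambda-(\lambda,\alpha^\vee)\hat\alpha}$. The simple reflections $s_0,\dots,s_r$ generate $W\ltimes M_0$. Together with the group $\Omega$ of elements permuting the simple affine roots, they generate $W\ltimes M$. The Demazure operators are
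$$\Lambda_i=\frac1{1-e^{-\alpha_i}}+\frac1{1-e^{\alpha_i}}\,s_i=1-\frac1{1-e^{\alpha_i}}(1-s_i),\qquad i=0,\dots,r. \tag{5}$$
A *word* is a product of operators $\Lambda_i$, elements of $\Omega$, and exponentials $e^\mu$ with $\mu\in P$.

By the *integrals* we mean the symmetric Laurent polynomials in Cherednik's operators $Y$, restricted to $A$. The Hamiltonians are among them. We use two known facts, which include the $BC_r$ case [9, §§4.3–4.6].

- **(F1)** Each integral maps $A$ into $A$. It is a polynomial in elements of $\Omega$ and operators $c_is_i+p_i(1-\Lambda_i)$, with constants $c_i$ and Laurent polynomials $p_i$. Since $s_i=e^{\alpha_i}+(1-e^{\alpha_i})\Lambda_i$, it is a linear combination of words.
- **(F2)** Each integral is triangular. Hence, for dominant $\xi$, it does not raise the degree defined by $\deg_\xi m_\lambda=(\lambda,\xi)$.

Let ct denote the constant term, and let $\bar\psi$ be obtained from $\psi$ by $e^\mu\mapsto e^{-\mu}$. The formula
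$$\langle\varphi,\psi\rangle=|W|^{-1}\,{\rm ct}\Big(\varphi\bar\psi\prod_{\alpha\in R}(e^\alpha;q_\alpha)_\infty\Big) \tag{6}$$
defines a positive definite scalar product on $A$. The $q$-Whittaker polynomial $\Phi_\lambda$ is the element of $m_\lambda+A_{<\lambda}$ orthogonal to $A_{<\lambda}$. Define a linear isomorphism, independent of the couplings, by
$$U:\ A\to\mathbb R[z_1,\dots,z_r],\qquad \Phi_\lambda\mapsto z_1^{\lambda_1}\cdots z_r^{\lambda_r}.$$

For a vector $f$ of positive integers, let $\mathfrak b_q(f)$ be the span of the operators $z^ba^cp(K)$ with $f\cdot b\le f\cdot c$. Here and below, $p(K)$ is a linear combination of products of rational powers of the $K_i$. This algebra does not depend on $R$. It preserves the flag $\langle z^b\mid f\cdot b\le n\rangle$, $n=0,1,\dots$, whose *characteristic vector* is $f$.

**Theorem 1.** *(i) Let $F$ be a linear combination of words that preserves $A$, for example an integral or multiplication by an invariant. Then $UFU^{-1}$ is a finite sum of operators $z^ba^cp(K)$. The exponents of the $K_i$ lie in $\frac1e\mathbb Z$, where $e$ is the determinant of the Cartan matrix.*

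*(ii) If $\xi=\sum f_i\alpha_i^\vee$ is dominant, then $UFU^{-1}\in\mathfrak b_q(f)$ for every integral $F$ and all couplings.*

The closest earlier results concern relativistic Toda chains. Kato [10] embedded a localization of the quantized $K$-theory ring of the affine Grassmannian into a quantum torus. Schrader and Shapiro [11] used the $q$-Whittaker basis for such an embedding for $GL_n$, and the $GL_2$ Macdonald operator is treated this way in [12]. For multiplication operators of classical types, see [13, 14]. The use of Demazure operators at $t=0$ comes from [15, 16]. The proof below does not rely on these papers.

*Proof.* The product $\Lambda$ of the $\Lambda_i$ along a reduced expression of the longest element $w_0\in W$ is the Weyl symmetrizer, a projector onto $A$. So in (i) it suffices to take $F=\Lambda N$ with $N$ a word. Let $\kappa$ be the sum of the dominant representatives of the exponents $\mu$ occurring in $N$, and put $\kappa^*=-w_0\kappa$.

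*Step 1: the adjoint.* The function $\Delta=\prod_{\hat\alpha>0}(1-e^{\hat\alpha})$ is holomorphic on the whole complex torus. Averaging over $W$ shows that ${\rm ct}(\varphi\bar\psi\Delta)=\langle\varphi,\psi\rangle$ on $A$.

Consider the bilinear form ${\rm ct}(\varphi\psi\Delta)$ on $\mathbb R[P]$. The constant term of a holomorphic function is invariant under $W\ltimes M$. The function $\Delta$ is $\Omega$-invariant, and $\Delta/(1-e^{\alpha_i})$ is holomorphic and $s_i$-invariant. By (5), each $\Lambda_i$ is therefore symmetric for this form. So are $\Lambda$ and the exponentials, while $\omega\in\Omega$ has transpose $\omega^{-1}$. Thus the transpose $N'$ of $N$ is a word with the same $\kappa$. The adjoint of $F$ for (6) is
$$F^\dagger\psi=\overline{\Lambda N'\bar\psi}.$$

The operator $\Lambda_i$ sends $e^\mu$ to a combination of exponentials on the root string joining $\mu$ to its reflection. Hence $\Lambda_i$ and $\Omega$ preserve the span of the $e^\mu$ whose dominant representatives are $\le\lambda$. It follows that
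$$FA_{\le\lambda}\subset A_{\le\lambda+\kappa},\qquad F^\dagger A_{\le\lambda}\subset A_{\le\lambda+\kappa^*}. \tag{7}$$

*Step 2: expansion.* Insert (5) and move all group elements to the right. On $A$ we obtain a finite sum
$$F=\sum_\tau d_\tau T_\tau ,\qquad d_\tau\in e^\kappa\,\mathbb R[[e^{-\alpha_1},\dots,e^{-\alpha_r}]], \tag{8}$$
where all $\tau$ lie in one coset $\sigma_0+M_0$.

In this expansion, a factor $\Lambda_i$ preceded by a group element $w$ contributes one of two terms. The first is $(1-e^{-w\alpha_i})^{-1}$, and leaves $w$ unchanged. The second is $(1-e^{w\alpha_i})^{-1}$, and replaces $w$ by $ws_i$. Their constant terms are $1,0$ if the finite part of $w\alpha_i$ is positive, and $0,1$ if it is negative.

*Step 3: a diagonal operator.* Take $\sigma\in M_0$ with $(\sigma,\alpha_i)<0$ for $i=1,\dots,r$. For a reduced expression $T_\sigma=s_{i_1}\cdots s_{i_l}$, put $Q_\sigma=\Lambda\Lambda_{i_1}\cdots\Lambda_{i_l}$.

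The roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are the positive affine roots that $T_\sigma^{-1}$ makes negative. Their finite parts are negative. By Step 2, exactly one term of $Q_\sigma$ has a nonzero constant term: it omits every reflection in $\Lambda$ and takes every later one. Hence
$$Q_\sigma=\sum_{\tau\in M_0}\sum_{\gamma\in Q_+}b_{\tau\gamma}e^{-\gamma}T_\tau,\qquad b_{\tau0}=\delta_{\tau\sigma},\qquad b_{\tau\gamma}\in\mathbb Z[q^{\pm1}],$$
with finitely many $\tau$. Since $Q_\sigma1=1$, we have $\sum_\tau b_{\tau\gamma}=0$ for $\gamma\ne0$.

By (7), both $Q_\sigma$ and $Q_\sigma^\dagger$ preserve $A_{\le\lambda}$ and $A_{<\lambda}$. So both map $\Phi_\lambda$ to a multiple of itself. The two eigenvalues agree, as pairing with $\Phi_\lambda$ shows, and the leading term gives the value $q^{(\sigma,\lambda)}$. These values separate the weights as $\sigma$ varies. Therefore all the $\Phi_\lambda$ are pairwise orthogonal.

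*Step 4: dependence on $\lambda$.* Write $\Phi_\lambda=e^\lambda\sum_{\beta\in Q_+}c_\beta(\lambda)e^{-\beta}$, with $c_0=1$. The eigenvalue equation for $Q_\sigma$ reads
$$\big(1-q^{-(\sigma,\beta)}\big)c_\beta(\lambda)=\sum_{0<\gamma\le\beta}\sum_\tau b_{\tau\gamma}\big(q^{(\tau-\sigma,\lambda)-(\tau,\beta-\gamma)}-1\big)c_{\beta-\gamma}(\lambda). \tag{9}$$
For $\beta\neq0$ the factor on the left is nonzero and independent of $\lambda$. By induction, $c_\beta$ belongs to the ring $\mathcal L$ of Laurent polynomials in $q^{\lambda_1},\dots,q^{\lambda_r}$, with one formula valid for all $\lambda\in P_+$. The same formula defines a formal series $\Phi_\lambda$ for every $\lambda\in P$.

Apply (8) to this series and re-expand. Since the re-expansion is unitriangular,
$$F\Phi_\lambda=\sum_{\beta\in Q_+}g_\beta(\lambda)\,\Phi_{\lambda+\kappa-\beta},\qquad g_\beta\in q^{(\sigma_0,\lambda)}\mathcal L . \tag{10}$$

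*Step 5: truncation.* Let $\lambda\in P_+$. Then $F\Phi_\lambda\in A$, and the expansion (10) is unique. So $g_\beta(\lambda)=0$ unless $\nu=\lambda+\kappa-\beta$ is dominant.

For dominant $\nu$, the coefficient $g_\beta(\lambda)$ is proportional to $\langle\Phi_\lambda,F^\dagger\Phi_\nu\rangle$. By (7) and orthogonality, this vanishes unless $\lambda\le\nu+\kappa^*$, that is, $\beta\le\kappa+\kappa^*$. Thus only finitely many $\beta$ occur, uniformly in $\lambda$.

Fix $\beta$, and write the coordinates of $\kappa-\beta$ as $b-c$, where $b,c\ge0$ have disjoint supports. The Laurent polynomial $q^{-(\sigma_0,\lambda)}g_\beta$ vanishes at all dominant $\lambda$ with $\lambda_i<c_i$ for some $i$. It is therefore divisible by
$$\prod_i\prod_{k=0}^{c_i-1}(1-q^{\lambda_i-k}).$$
This is exactly the factor that $a^c$ produces on $z^\lambda$. So the corresponding term of (10) has the form $z^ba^cp(K)$. Since $(\sigma_0,\omega_i)\in\frac1e\mathbb Z$, part (i) follows.

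For (ii), note that $U$ carries $\deg_\xi$ to the weighted degree with weights $f$. Terms with different $b-c$ send a monomial to different monomials, so they cannot cancel. By (F2), every term with $f\cdot b>f\cdot c$ vanishes. ∎

**3.** *$BC_2$ and $G_2$ relativistic systems.*

In the basis $\omega_1,\omega_2$, the simple roots of $A_2$, $C_2$, $G_2$ are $(2,-1)$ and $(-j,2)$, with $j=1,2,3$ respectively. Their products with $f=(1,2)$ are $0$ and $4-j$. So Theorem 1(ii) applies with this one vector in all three cases, and $e$ divides $6$.

Now take a monomial $z^ba^c$ with disjoint supports and $b_1+2b_2\le c_1+2c_2$. If $b_2>0$, it is a product of factors $L^8$ and $L^1$. If $b_1>0$, it is a product of factors $L^5,L^6,L^7$. If $b=0$, it is a product of factors $L^1,L^5$. This proves the relativistic version of the theorem of [1].

**Corollary.** *The Hamiltonians and all integrals of the relativistic trigonometric $A_2$, $BC_2$ and $G_2$ systems belong to the same algebra $g_q^{(2)}$. This holds for all couplings and both choices of $u_\alpha$. The generator $L^4$ does not occur, so the flag $W_n$ is preserved.*

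For $A_r$ and $BC_r$ one may take $f=(1,\dots,1)$. The algebra $\mathfrak b_q(f)$ is then generated by the powers of the $K_i$ and the operators $z_ia_j$, where $i\geq0$, $j\geq1$ and $z_0=1$. For distinct indices,
$$z_ia_j\cdot z_ja_k-q\,z_ja_k\cdot z_ia_j=(1-q)z_ia_k ,$$
so the operators with $|i-j|=1$ suffice. Up to factors $K_j^{1/2}$ and constants, they are Chevalley generators in the oscillator representation [17] of the quantum group of $gl(r+1)$. Hence this quantum group, with rational powers of its Cartan generators, is a hidden algebra of both series. This deforms the $gl(r+1)$ forms found in [18].

**4.** *Trigonometric systems (non-relativistic limit).*

As $q\to1$, the map $U$ becomes a change of variables. Indeed, divide (9) by $\log q$. By induction each $c_\beta(\lambda)$ has a limit. The limit $\Phi^0_\lambda$ is the unique series $e^\lambda(1+\cdots)$ satisfying
$$X\Phi^0_\lambda=(\sigma,\lambda)\Phi^0_\lambda,\qquad X=\sum_{\tau,\gamma}b_{\tau\gamma}\big|_{q=1}\,e^{-\gamma}\partial_\tau ,$$
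where $\partial_\tau e^\mu=(\tau,\mu)e^\mu$. Since $X$ is a vector field, $\Phi_\lambda^0=\prod_i(\Phi^0_{\omega_i})^{\lambda_i}$ (compare [15]). So the $z_i$ become the polynomial coordinates $\Phi^0_{\omega_i}$ on the orbit space.

With $t_\alpha=q_\alpha^{k_\alpha}$, the operator (4) degenerates, after rescaling, to the gauge-rotated Sutherland Hamiltonian
$$h=\nabla^2+\sum_{\alpha>0}k_\alpha\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha .$$
For $BC_r$ the sum includes the halves of the long roots of $C_r$. This operator is triangular, so it preserves the flag of $\deg_\xi$ for dominant $\xi$. We show that no choice of polynomial coordinates gives any other weighted flag.

**Theorem 2.** *Let $y_1,\dots,y_r$ be any polynomial coordinates on $\mathbb C[P]^W$, with positive integer weights $f_i$. Suppose that $h$, for some couplings, preserves the flag of weighted degree. Then this degree is $\deg_\xi$ for a nonzero dominant $\xi$ in the coroot lattice, and $f$ is a permutation of $\big((\omega_i,\xi)\big)_i$.*

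*Proof.* Put $\Gamma(\varphi,\psi)=(\nabla\varphi,\nabla\psi)$. Since $2\Gamma(\varphi,\psi)=h(\varphi\psi)-\varphi h\psi-\psi h\varphi$, we have $\deg\Gamma(y_i,y_j)\le f_i+f_j$.

Embed $\mathbb C(y)$ into the field of Puiseux series in $s$ over $\overline{\mathbb C(y)}$ by $y_i\mapsto s^{-f_i}y_i$. Then $\deg=-{\rm ord}_s$. The Puiseux field is algebraically closed. So the embedding, and with it $\deg$, extends to the fraction field $E$ of $\mathbb C[P]$.

The derivations $\theta_i=y_i\,\partial/\partial y_i$ act on Puiseux series coefficientwise. They commute with the embedding on $\mathbb C(y)$, hence on its algebraic extension $E$. Therefore $\deg\theta_i\varphi\le\deg\varphi$ on $E$. The identity
$$\Gamma(\varphi,\psi)=\sum_{i,j}\frac{\Gamma(y_i,y_j)}{y_iy_j}\,\theta_i\varphi\,\theta_j\psi$$
now gives $\deg\Gamma(\varphi,\psi)\le\deg\varphi+\deg\psi$ on $E$. Taking $\varphi=e^\mu$ yields $\deg\partial_\mu\psi\le\deg\psi$.

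Each space $\{\psi\in\mathbb C[P]\mid\deg\psi\le d\}$ is thus stable under all $\partial_\mu$, and so is spanned by exponentials. The function $\deg e^\mu$ is additive, hence equals $(\mu,\xi)$ for some $\xi$. Consequently the degree of any Laurent polynomial is the maximum of $(\mu,\xi)$ over its exponents.

On invariants we may replace $\xi$ by its dominant conjugate, which gives $\deg=\deg_\xi$. The numbers $(\omega_i,\xi)=\deg m_{\omega_i}$ are positive integers, so $\xi$ is a nonzero element of the coroot lattice. The Hilbert series of the flag equals both $\prod(1-s^{f_i})^{-1}$ and $\prod(1-s^{(\omega_i,\xi)})^{-1}$. This proves the last claim. ∎

Every nonzero dominant element of the coroot lattice dominates $\theta^\vee$, the coroot of the highest root [19]. So, up to order, the coefficients of $\theta^\vee$ form the componentwise least characteristic vector:

| $A_r$, $BC_r$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
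|---|---|---|---|---|---|
| $(1,\dots,1)$ | $(1,2)$ | $(1,2,2,3)$ | $(1,1,2,2,2,3)$ | $(1,2,2,2,3,3,4)$ | $(2,2,3,3,4,4,5,6)$ |

These vectors were found by computation and listed as minimal in [4]. Theorem 2 proves their minimality over all polynomial coordinates.

**Corollary.** *Regard $B_r,C_r,D_r$ as special cases of $BC_r$, as in [1]. The trigonometric systems of rank $r$ have a common characteristic vector if and only if $r\ne4,6,7,8$.*

*Proof.* For $r=2$ take $(1,2)$. In ranks with no exceptional system take $(1,\dots,1)$. It remains to show that $F_4$ and $E_r$ share no vector with $BC_r$.

For $BC_r$ we have $f_k=\xi_1+\dots+\xi_k$ with $\xi_1\ge\dots\ge\xi_r\ge0$. So if the two largest entries are $J$ and $J-d$, the smallest is at most $J-(r-1)d$.

For $E_r$, let $J$ be the entry at the branch node. Dominance makes the entries along each arm, followed by a zero, a concave sequence. It also bounds the sum of the three neighbours of the node by $2J$. By concavity these neighbours are at least $J/2$, $2J/3$, $2J/3$. Hence each is at most $5J/6$, and the entries decrease along the arms. Thus $d\ge J/6$, and a common vector has an entry at most $(7-r)J/6$. This is impossible for $r=7,8$. For $r=6$ it is also impossible, because concavity makes every entry at least $J/3$.

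For $F_4$, dominance means
$$2f_1\ge f_2,\qquad 2f_2\ge f_1+2f_3,\qquad 2f_3\ge f_2+f_4,\qquad 2f_4\ge f_3 .$$
With $J=f_2$, these give $\frac J2\le f_1\le\frac{2J}3$, $\frac{2J}3\le f_3\le\frac{3J}4$ and $\frac J3\le f_4\le\frac J2$. So $d\ge J/4$, and a common vector has an entry at most $J/4$. This contradicts the lower bounds. ∎

**5.** *$G_2$ integrable system (elliptic case).*

The trigonometric and elliptic $G_2$ models were known to have only the infinite-dimensional hidden algebra $g^{(2)}$ [1, 3]. A finite-dimensional one appears when a cyclic variable is added.

Denote the two coordinates of the algebraic form by $u,v$. Let $E_{ab}=X_a\,\partial/\partial X_b$, with $a,b=0,\dots,3$, act on the functions
$$X_0^{\,n}X_2^{\,m}\,\varphi(u,v),\qquad u=\frac{X_1}{X_0},\qquad v=\frac{X_2X_3}{X_0^2}. \tag{11}$$
On functions of degree $n+m$, the $E_{ab}$ realize $sl(4)$ by first order operators in three variables. The form (11) is the condition $E_{22}-E_{33}=m$. With $\mathcal J=u\partial_u+2v\partial_v-n$, the chain rule gives the following action on $\varphi$:
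$$\begin{gathered}
E_{01}=\partial_u,\qquad E_{11}=u\partial_u,\qquad E_{33}=v\partial_v,\qquad E_{10}=-u\mathcal J,\\
E_{a2}E_{b3}=u^{a+b}\big(v\partial_v^2+(m+1)\partial_v\big)\qquad(a,b\in\{0,1\}),\\
E_{21}E_{31}=v\partial_u^2,\qquad E_{21}E_{30}=-v\partial_u\mathcal J,\qquad E_{20}E_{30}=v\mathcal J(\mathcal J+1).
\end{gathered} \tag{12}$$

**Theorem 3.** *For all couplings, each of the six Hamiltonians of [1], and the elliptic $A_2$ and $G_2$ Hamiltonians of [3], is the restriction to (11), for suitable $n,m$, of a second degree polynomial in the generators of $sl(4)$. This polynomial commutes with $E_{22}-E_{33}$.*

*Proof.* Take the first algebraic form in each of Sections 1–6 of [1]. Its terms that lower the degree in $v$ are a multiple of $u^j(v\partial_v^2+c\,\partial_v)$. Here $c$ is a constant, $j=1$ for $BC_2$, and $j=2$ for $A_2$ and $G_2$. The remaining terms are a multiple of $v\partial_u^2$ and a polynomial of degree at most two in $\partial_u$, $u\partial_u$, $v\partial_v$. Choose $m=c-1$ and any $n$, and apply (12).

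The elliptic $G_2$ operator $h_{G_2}(u,v)$ of [3] depends on lattice parameters $\tau,\mu$ and couplings $\nu,\lambda$. It reduces to the $A_2$ operator at $\lambda=0$. With $n=-3\nu$ and $m=3\lambda-\frac12$, it equals
$$\begin{aligned}
h_{G_2}={}&(E_{11}+6E_{33}+1+3\nu+6\lambda)E_{01}-\tfrac43E_{12}E_{13}\\
&+\tau\big[3E_{11}^2+16E_{11}E_{33}+12E_{33}^2+(1+12\nu+12\lambda)E_{11}+(2+24\nu+12\lambda)E_{33}\big]\\
&-\mu E_{10}(3E_{11}+8E_{33}+2+6\nu+6\lambda)\\
&+3(\mu-\tau^2)E_{21}E_{31}+3\mu\tau E_{21}E_{30}-3\mu^2E_{20}E_{30},
\end{aligned}$$
as one checks by inserting (12). Every expression in (12) commutes with $E_{22}-E_{33}$. ∎

The algebra $sl(4)$ also accounts for the invariant subspaces. For an integer $n\ge0$, consider the $sl(4)$-module formed by the elements of degree $n+m$ in $X_2^m\,\mathbb C[X_0,X_1,X_2^{\pm1},X_3]$. Its eigenspace $E_{22}-E_{33}=m$ is exactly $W_n$. If $m\ge0$ is also an integer, this eigenspace lies in the finite-dimensional module $S^{n+m}\mathbb C^4$. The elliptic $BC_2$ model has a known $sl(3)$ form [20], and $sl(3)\subset sl(4)$.

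In conclusion, the common hidden algebra of the three-body systems survives the relativistic deformation and contains all their integrals. At $q=1$ it can be replaced, for the Hamiltonians, by a finite-dimensional simple Lie algebra. The relativistic forms need not be of second degree, as the cubic term in (2) shows. The rational and elliptic relativistic systems are not treated here.
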